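# Global and Local Out-of-Time-Order Correlators at Saturation: Equivalence and Its Breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple quantum coherence (MQC) experiments measure an out-of-time-order correlator (OTOC) of the total magnetization, which is usually read as an average of local OTOCs. For the double-quantum Hamiltonian, this reading has rested on heuristic arguments and small simulations. We treat the saturated regime rigorously, for almost every choice of Zeeman fields and for couplings that include $1/r^\alpha$ rings with $\alpha\ge1$ and dipolar crystals. Both OTOCs saturate at values proportional to the number of spins $N$, with exponentially small fluctuations. If the ordinary global and local autocorrelations relax to plateaus $f_G$ and $f_L$ on a size-independent time scale, these values are $N(1-f_G)^2$ and $N(1-f_G)(1-f_L)$. Equivalence then holds exactly when the plateaus agree. Two further results need no dynamical assumption. Equivalence holds to any prescribed accuracy in weakly disordered rings with large $\alpha$. It fails for every $\alpha\ge1$ under a large uniform field with weak disorder, which makes the ratio of global to local OTOC arbitrarily small.

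## I. Introduction

OTOCs describe how a local excitation spreads through a many-body system. Nuclear magnetic resonance reaches them through time reversal: the second moment of the MQC spectrum, long used to count correlated spins [1], is a squared commutator of the total magnetization [2]. Theory, by contrast, deals mostly with single-site operators. The two are linked by the equivalence hypothesis of Sánchez et al. [3], according to which cross terms between different sites cancel.

Zhou and Swingle [4] supported this cancellation with random-operator and random-circuit estimates. Lozano-Negro, Sánchez, Chattah, Álvarez and Pastawski [5] tested it on double-quantum rings of 8 to 16 spins. They found that both OTOCs saturate near $N$, and that their relative difference and its fluctuations decrease with size. They concluded that the two become equivalent in large homogeneous systems. More recently, Grozdanov and Prosen [6] obtained exact cancellation after disorder averaging in Brownian and SYK chains, using an ensemble symmetry that the double-quantum model lacks.

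Late-time OTOCs have also been studied in their own right. Huang, Brandão and Zhang [7] computed their values for local operators, assuming a nonresonant spectrum and eigenstate thermalization. Lezama, Bar Lev and Santos [8] bounded their fluctuations under a spectral assumption, and Refs. [9,10] related their plateaus to conserved quantities. Nonresonance is known for generic local Hamiltonians [11]. It is false in its usual form for the double-quantum model, whose spectrum is symmetric about zero.

This article determines when the conclusion of Ref. [5] is correct. We work with single realizations of the Hamiltonian, prove the spectral property we need, and do not assume eigenstate thermalization. Section II defines the observables, Sec. III states the results, and Sec. IV discusses their scope. The proofs are in the appendices.

## II. Echoes, OTOCs and autocorrelations

### A. The spin system

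We set $\hbar=1$ and consider $N\ge10$ spins $1/2$ with

$$H=\sum_i h_iI_i^z+H_{DQ},\qquad H_{DQ}=\sum_{i<j}D_{ij}\,(I_i^xI_j^x-I_i^yI_j^y).\tag{1}$$

The following conditions hold throughout, with positive constants $J,\Lambda,h_{\max}$ independent of $N$.

1. No $D_{ij}$ vanishes, and each spin has at least two couplings of modulus at least $J$.
2. The $r$-th largest modulus among the couplings of any spin is at most $\Lambda/r$.
3. The fields satisfy $|h_i|\le h_{\max}$ and lie outside the Lebesgue-null set of Lemma 1 in Appendix A.

The first two conditions cover all rings $D_{ij}=\pm J/r_{ij}^\alpha$ with $\alpha\ge1$, with $\Lambda=2J$. They also cover three-dimensional dipolar crystals oriented so that no coupling vanishes. The third holds almost surely for bounded random fields with a joint density, however weak. Limits $N\to\infty$ are taken along any sequence of such Hamiltonians.

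### B. Global and local observables

Let $\tau=2^{-N}\mathrm{Tr}$, $\|X\|_q=\tau(|X|^q)^{1/q}$ and $X(t)=e^{-iHt}Xe^{iHt}$. Write $\mathrm{avg}$ for an average over sites, and define

$$z_i=2I_i^z,\qquad a=N^{-1/2}\sum_i z_i,\qquad \Gamma_{A,B}(t)=\|[B,A(t)]\|_2^2 .$$

The global and local OTOCs of Ref. [5], and the diagonal sum of Ref. [4] in the same normalization, are

$$K_G=\tfrac N2\Gamma_{a,a},\qquad K_L=\mathrm{avg}_iK_L^i,\quad K_L^i=\tfrac N2\Gamma_{z_i,a},\qquad K_D=\tfrac N2\,\mathrm{avg}_{i,k}\Gamma_{z_i,z_k}.\tag{2}$$

The cross term is $K_{CT}=K_G-K_L$. With $R=e^{-i\phi I^z}$ and $I^z=\sum_iI_i^z$, the global and local echoes are

$$M_G=\tau\big(a(t)R^\dagger a(t)R\big)=1-\tfrac12\Gamma_{a,R},\qquad M_L=1-\tfrac12\mathrm{avg}_i\Gamma_{z_i,R}.\tag{3}$$

Their Fourier coefficients in $\phi$ are the MQC spectra. We denote the infinite-time average of a function by $\langle\cdot\rangle$, its temporal standard deviation by $SD$, and the infinite-time average of an operator by $\bar X$.

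### C. Autocorrelations and their plateaus

The ordinary autocorrelations, which involve no time reversal, are

$$C_G(t)=\tau(a(t)a),\qquad C_L(t)=\mathrm{avg}_i\,\tau(z_i(t)z_i).$$

Their plateaus are

$$f_G=\langle C_G\rangle=\|\bar a\|_2^2,\qquad f_L=\langle C_L\rangle=\mathrm{avg}_if_i,\qquad f_i=\|\bar z_i\|_2^2.\tag{4}$$

We measure any failure to relax by

$$\eta=\liminf_{T\to\infty}\ \limsup_{N\to\infty}\frac1T\int_0^T\big[(C_G-f_G)^2+(C_L-f_L)^2\big]\,dt\ \le 2 .\tag{5}$$

Thus $\eta=0$ means that both functions approach their plateaus, in mean square, on a time scale independent of $N$. Arbitrarily slow tails are allowed.

## III. Analytical results

### A. Saturation and fluctuations

The first result holds for any strength of bounded disorder.

**Theorem 1.** *For $*=G,L,D,CT$ and every $\phi$,*

$$SD(K_*)/N,\quad SD(M_G),\quad SD(M_L)\ \le\ 160\cdot2^{-N/2}.\tag{6}$$

*There is also $c>0$ such that $\langle K_G\rangle$ and $\langle K_L\rangle$ lie between $cN$ and $6N$ for all large $N$.*

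The fluctuations observed in Ref. [5] therefore vanish exponentially. They do so whether or not the mean cross term is small, so small fluctuations are not by themselves evidence of equivalence.

### B. The saturation values

**Theorem 2.** *Fix $\theta$ and let $\phi=2\theta/\sqrt N$. Then*

$$\begin{aligned}
\langle K_G\rangle/N&\simeq(1-f_G)^2,\\
\langle K_L\rangle/N&\simeq(1-f_G)(1-f_L),\\
\langle K_D\rangle/N&\simeq(1-f_L)^2,\\
\langle M_*\rangle&\simeq f_*+(1-f_*)\,e^{-\theta^2(1-f_G)},\qquad *=G,L,
\end{aligned}\tag{7}$$

*where $\simeq$ means that the upper limit of the absolute difference is at most $C\eta^{1/12}$. Moreover,*

$$\mathrm{avg}_i\,\big|\langle K_L^i\rangle/N-(1-f_G)(1-f_i)\big|\simeq0 .$$

*The constant $C$ is absolute for the OTOCs and depends only on $\theta$ for the echoes.*

When $\eta=0$, these relations are asymptotically exact. Each MQC spectrum then consists of a narrow peak of weight $f_*$ and a Gaussian of variance $N(1-f_G)/2$. The width of the Gaussian is the same for the global and local spectra, but its weight need not be. Also, $\langle K_L\rangle$ is asymptotically the geometric mean of $\langle K_G\rangle$ and $\langle K_D\rangle$.

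**Corollary 1.** *If $\eta=0$, then*

$$\langle K_{CT}\rangle/N=(1-f_G)(f_L-f_G)+o(1),\tag{8}$$

*and $\langle K_G\rangle/\langle K_L\rangle\to1$ if and only if $f_G-f_L\to0$.*

*In particular, suppose that the autocorrelations decay, meaning that expression (5) vanishes with $f_G,f_L$ replaced by zero. Then $\langle K_G\rangle/N$, $\langle K_L\rangle/N$ and $\langle K_D\rangle/N$ tend to $1$, and both echoes tend to $e^{-\theta^2}$.*

In the last case $\langle K_L^i\rangle/N$ is close to $1$ at all but a vanishing fraction of sites. The global measurement then represents individual local OTOCs as well as their average.

Near the nearest-neighbor chain, the assumption on the dynamics can be removed.

**Corollary 2.** *Consider rings with $D_{ij}=J/r_{ij}^\alpha$ and $|h_i|\le W$. For every $\epsilon>0$ there are $\alpha_0$, $W_0>0$ and $N_0$ such that, for all $\alpha\ge\alpha_0$, $W\le W_0$, $N\ge N_0$ and almost all fields,*

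$$|\langle K_*\rangle/N-1|\le\epsilon,\qquad *=G,L,D .$$

The nearest-neighbor chain itself generates only coherences of orders $0$ and $\pm2$ [12], so its $K_G$ stays bounded. Arbitrarily weak long-range couplings and disorder raise the saturation value to nearly $N$.

### C. Breakdown under a uniform field

Projecting $a$ onto $H$ gives Mazur's bound [13],

$$f_G\ge\frac{(\sum_ih_i)^2}{N\big(\sum_ih_i^2+\frac12\sum_{i<j}D_{ij}^2\big)}.\tag{9}$$

By Corollary 1, any nonzero mean field therefore destroys the equivalence in a system with $\eta=0$ and $f_L\to0$. For a strong mean field, we can prove the breakdown without either assumption.

**Theorem 3.** *Let $h_i=h+w_i$ with $|w_i|\le W\le J\le h$. There are $c,C>0$, depending only on $\Lambda/J$, such that*

$$\limsup_{N\to\infty}\,\sup_t\frac{K_G(t)}N\le C\frac{J^4}{h^4},\qquad
\liminf_{N\to\infty}\frac{\langle K_L\rangle}N\ge c\,\frac{J^2/h^2}{(1+hW/J^2)^2}.\tag{10}$$

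*Consequently,*

$$\limsup_{N\to\infty}\frac{\langle K_G\rangle}{\langle K_L\rangle}\le\frac Cc\Big(\frac Jh+\frac WJ\Big)^2.\tag{11}$$

For $W\ll J\ll h$, the cross term is negative and proportional to $N$, and it cancels almost all of the local OTOC. Energy conservation nearly freezes the total magnetization, while second-order flip-flops still carry polarization between sites. This applies to every coupling pattern of Ref. [5], including $\alpha=1,2,3$ and random signs, and the disorder may be arbitrarily weak.

## IV. Conclusions and Discussion

Large size and homogeneity do not guarantee that global and local OTOCs agree. Once the autocorrelations relax, the agreement is decided by whether the total magnetization and a single spin retain the same fraction of their initial polarization. When both lose it, the conclusion of Ref. [5] holds, as do the Gaussian MQC profile and the spin count $K=N$. A uniform field in the same Hamiltonian can make the discrepancy arbitrarily large. This does not conflict with the simulations of Ref. [5], in which no such offset is reported.

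Two questions remain open. First, we have not proved that $\eta=0$ at fixed $\alpha$ and fixed zero-mean disorder. Theorem 2 reduces equivalence there to a question about two-point functions, while Theorems 1 and 3 and Corollary 2 do not depend on its answer. Second, our saturation values are infinite-time averages taken before $N\to\infty$. They determine neither the time needed to saturate nor the ratio $K_G/K_L$ during the growth stage.

## Appendix A: Resonances of the double-quantum spectrum

The Hermitian unitary $\mathcal C=\prod_i(\sigma_i^x+\sigma_i^y)/\sqrt2$ sends $H\to-H$ and $z_i\to-z_i$. We label the levels so that $E_{-p}=-E_p$. The next lemma excludes all other low-order resonances. Deforming analytically from a solvable limit is a known device [14]. Here the solvable limit is itself resonant, and the resonances are lifted at fourth order.

**Lemma 1.** *For $N\ge10$, nonzero couplings and almost every $(h_1,\dots,h_N)$,*

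$$\sum_{p>0}n_pE_p\ne0\quad\text{for all integers }n_p\text{ with }0<\sum_{p>0}|n_p|\le8 .$$

*In particular, the spectrum is simple.*

*Proof.* Replace $H_{DQ}$ by $\lambda H_{DQ}$, and take fields for which the energies $E_s^{(0)}=\frac12\sum_ih_is_i$, $s\in\{\pm1\}^N$, are distinct. By Rellich's theorem [15], the eigenvalues form branches $E_s(\lambda)$ that are analytic on the real line. They satisfy $E_{-s}=-E_s$.

A forbidden relation has the form $\sum_{s\in\mathcal S}E_s(\lambda)=0$, where $\mathcal S$ is a nonempty multiset of at most eight configurations containing no pair $s,-s$. We claim that the coefficients of $\lambda^0$ and $\lambda^4$ in this sum cannot both vanish identically as functions of the fields. Suppose they do. Order zero gives $\sum_{\mathcal S}s_i=0$ for every $i$.

Since $H_{DQ}$ has no diagonal elements,

$$E_s^{(4)}=\sum_{w\neq s}\frac{t_{sw}^2}{E_s^{(0)}-E_w^{(0)}}-E_s^{(2)}\sum_u\frac{(H_{DQ})_{su}^2}{(E_s^{(0)}-E_u^{(0)})^2},\qquad
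t_{sw}=\sum_u\frac{(H_{DQ})_{su}(H_{DQ})_{uw}}{E_s^{(0)}-E_u^{(0)}} .$$

The one-step denominators are $\pm(h_j+h_k)$. At a generic point of the hyperplane $h_i=h_l$, a denominator vanishes only if $s_i=-s_l$ and $w$ is obtained by exchanging these two spins. That denominator is $s_i(h_i-h_l)$. Each third spin $j$ supplies exactly one intermediate state $u$, so

$$\lim_{h_l\to h_i}(h_i-h_l)E_s^{(4)}=\frac{s_i-s_l}2\Big(\sum_{j\ne i,l}\frac{s_jD_{ij}D_{jl}}{4(h_i+h_j)}\Big)^2.$$

The coefficients of the $s_j$ vary independently over an open set. Summing over $\mathcal S$ therefore gives $\sum_{\mathcal S}(s_i-s_l)s_js_k=0$ for distinct $i,l,j,k$. Hence all third moments $\sum_{\mathcal S}s_is_js_k$ with distinct indices equal one number $m$.

The matrix $(\sum_{\mathcal S}s_1s_js_k)_{j,k\ge2}$ has rank at most eight. Its diagonal is zero and all its other entries equal $m$, so its rank would be $N-1\ge9$ if $m\neq0$. Thus $m=0$.

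It follows that the signed measure $\sum_{\mathcal S}(\delta_s-\delta_{-s})$ annihilates all polynomials of degree at most four. This measure is nonzero and has at most 16 support points. Repeatedly choose a coordinate that is not constant on the remaining points, and keep the smaller part. At most four choices isolate one point. The indicator of these choices is a polynomial of degree at most four with nonzero integral, which is a contradiction.

For almost all fields, each of the finitely many sums is therefore a nonzero analytic function of $\lambda$, with countably many zeros. Changing $\lambda$ amounts to rescaling the fields and the energy unit. The closed set of resonant fields thus meets almost every ray in a countable set, and it has measure zero. ∎

Consequently, for polynomials of degree at most eight in the factors $e^{\pm iE_pt}$, time averaging is equivalent to replacing $E_pt$, $p>0$, by independent uniform phases $\chi_p$, with $\chi_{-p}=-\chi_p$. Also, $\bar X$ is the diagonal part of $X$ in the energy basis, and $X\mapsto\bar X$ contracts every norm $\|\cdot\|_q$.

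## Appendix B: Locality estimates

Let $\mathcal L=[H,\cdot\,]$, which is self-adjoint for the trace inner product. The length of a Pauli string is the number of sites on which it acts.

**Lemma 2.** *Let $O$ be a combination of strings of length at most $s$, and let $\kappa^2=\max_i\sum_jD_{ij}^2$. Then*

$$\|[H_{DQ},O]\|_2\le\min\{2s^{3/2}\kappa,\ C\Lambda s\log(s+1)\}\,\|O\|_2 .$$

*The first bound holds for arbitrary couplings. The fields contribute at most $s\max_i|h_i|\,\|O\|_2$ to $\|\mathcal LO\|_2$.*

*Proof.* The field bound is immediate in the basis of products of $1,\sigma^z,\sigma^\pm$.

A nonzero commutator with $\sigma_i^x\sigma_j^x$ or $\sigma_i^y\sigma_j^y$ changes the length of a string by exactly one. In the Pauli basis, the length-raising part has columns of squared norm at most $s\kappa^2/2$, and at most $s(s+1)$ nonzero entries per row. By Cauchy–Schwarz its norm is at most $s^{3/2}\kappa$. The lowering part is the adjoint of a raising part. This proves the first bound.

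Apply it to the couplings with $|D_{ij}|\le\Lambda/s$, for which $\kappa^2\le2\Lambda^2/s$. The other couplings have total modulus at most $\Lambda(1+\log s)$ per spin. Their matrix has absolute row and column sums at most $(s+1)\Lambda(1+\log s)$, which bounds its norm by Schur's test. ∎

Iteration gives

$$\|\mathcal L^na\|_2,\ \|\mathcal L^nz_i\|_2\le\big(C'n\log(n+1)\big)^n,\tag{B1}$$

with $C'$ independent of $N$.

Call $(u_i)_{i=1}^N$ a *local family* if $u_i=\sum_\sigma c^i_\sigma\sigma$ contains only nonidentity strings of bounded length, and if

$$\max_i\sum_\sigma|c_\sigma^i|\qquad\text{and}\qquad\max_j\sum_i\sum_{\sigma\ni j}|c_\sigma^i|$$

are bounded by a power of $\log N$. We denote any such bound by $\ell_N$.

Since $\sum_j|D_{ij}|\le\Lambda(1+\log N)$, both $(z_i)$ and the symmetric decomposition of $H$ into site terms are local families. Locality is preserved by commutation with $H$ or $H_{DQ}$, by projection onto a coherence order, and by linear combinations with bounded coefficients.

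Part (a) below is a version of the quantum central limit theorem [16].

**Lemma 3.** *Let $X_1,\dots,X_k$ be normalized sums $N^{-1/2}\sum_iv_i$ of Hermitian local families, and let $(u_i)$ be another such family. Then:*

(a) $\tau(X_1\cdots X_k)=\sum_{\rm pairings}\prod\tau(X_mX_n)+o(1)$.

(b) *The following quantities tend to zero:*

$$\|[X_1,X_2]\|_2,\qquad\max_i\|[X_1,u_i]\|_2,\qquad\max_i\mathrm{avg}_j\|[z_j,u_i]\|_2^2,\qquad\|\mathrm{avg}_i(u_i^2-\tau(u_i^2))\|_2 .$$

*Proof.* Expand in strings and group them into connected components of overlapping supports. The trace factorizes over components, and a single string has zero trace. A component with $n\ge2$ strings has total absolute weight $O(N^{1-n/2}\ell_N)$. Only pairs survive, and allowing different pairs to overlap costs $O(\ell_N/N)$. This proves (a).

The first limit in (b) follows from (a). Counting overlapping strings bounds the second quantity by $\ell_N/\sqrt N$ and the third by $\ell_N/N$. Finally, $(u_i^2-\tau(u_i^2))$ is a local family, so the orthogonality of strings bounds the norm of its average by $\ell_N/\sqrt N$. ∎

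## Appendix C: Time averages and proof of Theorem 1

### 1. Fluctuations

Let $A$ be Hermitian, let $A_\chi$ be $A(t)$ with random phases, and put $Y=[B,A_\chi]$. Treating all phases as separate variables, cyclicity of the trace gives

$$\partial\Gamma_{A,B}/\partial\chi_p=2^{1-N}\,\mathrm{Re}\,G_{pp},\qquad G=-i[A_\chi,[Y^\dagger,B]] .$$

Hölder's inequality gives $\|G\|_2\le8\|A\|_8^2\|B\|_8^2$, and $\sum_p|G_{pp}|^2\le2^N\|G\|_2^2$.

The variance of a trigonometric polynomial is at most its mean squared gradient. Lemma 1 applies because $\Gamma^2$ has degree eight, and the constraint $\chi_{-p}=-\chi_p$ costs a factor of two. Hence

$$SD(\Gamma_{A,B})\le\sqrt{512}\,\|A\|_8^2\|B\|_8^2\,2^{-N/2}.$$

Since $\|a\|_8^8\le105$, while $z_i$ and $R$ are unitary, Eq. (6) follows.

### 2. Mean values

Put $X'=X-\bar X$ and $V_X=\overline{X^\dagger X}-\bar X^\dagger\bar X\ge0$. The diagonal operator $V_X$ lists the variances of $X$ in the eigenstates. The following identity adapts the nonresonant time average used in Ref. [7] to a symmetric spectrum.

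**Lemma 4.** *For $A\in\{a,z_i\}$ and $B\in\{a,z_k,e^{-i\theta a}\}$ with $\theta$ fixed, uniformly in the sites,*

$$\langle\Gamma_{A,B}\rangle=2\tau(V_AV_B)+\|[B,\bar A]\|_2^2+\|[\bar B,A]\|_2^2+o(1).\tag{C1}$$

*Proof.* Decompose

$$[B,A(t)]=[B,\bar A]+[\bar B,A'(t)]+[B',A'(t)].$$

The cross terms average to zero. Those involving the first summand are linear in $A'(t)$. The remaining one has the form $\tau(Z(t)B')$ for a fixed operator $Z$.

Since $B$ is normal, the squared norm of the third summand averages to $2\tau(V_AV_B)-2\rho$, where $\rho=\langle\tau(A'(t)B'^\dagger A'(t)B')\rangle$.

The frequency $E_p-E_q+E_k-E_l$ vanishes only through a pairwise cancellation. The cases $p=q$ and $p=l$ contribute nothing, because $A'$ and $B'$ have zero diagonal. This leaves $k=-p$, $l=-q$. Using $\mathcal CA\mathcal C=-A$ and $\mathcal CB\mathcal C=\pm B^\dagger$, we obtain

$$|\rho|\le2^{-N}\sum_{p,q}|A_{pq}|^2|B_{-q,p}|^2 .$$

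If $|E_p|>L$, then $|E_p-E_q|>L$ or $|E_p+E_q|>L$. In the first case bound $|A_{pq}|$ by $|(\mathcal LA)_{pq}|/L$, and in the second do the same for $B$. Use $\sum_q\alpha_q\beta_q\le(\sum_q\alpha_q)(\sum_q\beta_q)$ for nonnegative terms, followed by Hölder's inequality:

$$|\rho|\le\frac{\|\mathcal LA\|_4^2\|B\|_4^2+\|A\|_4^2\|\mathcal LB\|_4^2}{L^2}+\tau(1_{|H|\le L})^{1/2}\|A\|_8^2\|B\|_8^2.$$

Take $L=N^{1/4}$. The numerator is $O(\ell_N)$, by Lemma 3(a), the bound $\|\mathcal Lz_i\|_\infty=O(\log N)$, and $\|\mathcal Le^{-i\theta a}\|_4\le|\theta|\|\mathcal La\|_4$. Also $\|H\|_2^2\ge NJ^2/8$, and Lemma 3(a) shows that the spectral distribution of $H/\|H\|_2$ tends to a standard Gaussian. Both terms therefore vanish. ∎

### 3. Bounds proportional to $N$

The upper bounds follow from $\Gamma_{A,B}\le4\|A\|_4^2\|B\|_4^2$ and $\|a\|_4^4\le3$.

For the lower bounds, direct calculation gives $\|\mathcal La\|_2^2=\frac2N\sum_{i<j}D_{ij}^2\ge J^2$ and $\|\mathcal Lz_i\|_2^2=\frac12\sum_jD_{ij}^2\ge J^2$. Since $\|\mathcal La\|_2^2=\tau(a'\mathcal L^2a)$,

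$$1-f_G=\|a'\|_2^2\ge\|\mathcal La\|_2^4/\|\mathcal L^2a\|_2^2\ge c.\tag{C2}$$

Equation (C1) now gives $\langle K_G\rangle/N\ge\tau(V_a^2)-o(1)\ge(1-f_G)^2-o(1)$.

Next, let $(X_i)$ be a Hermitian local family with $\bar X_i=0$ and $\tau(z_iX_i)$ bounded below by a positive constant. Then

$$u_i=z_i-\frac{\tau(z_iX_i)}{\|X_i\|_2^2}X_i$$

is a local family with $\bar u_i=\bar z_i$. It follows that $\bar z_i^2\le\overline{u_i^2}$, and so

$$\mathrm{avg}_iV_{z_i}\ge1-\overline{\mathrm{avg}_iu_i^2}.$$

By Lemma 3(b), the right side is within $o(1)$ of the constant $1-\mathrm{avg}_i\|u_i\|_2^2$ in $\|\cdot\|_2$. Since $V_a\ge0$ and $\|V_a\|_2\le\sqrt3$, Eq. (C1) yields

$$\frac{\langle K_L\rangle}N\ge(1-f_G)\,\mathrm{avg}_i\frac{\tau(z_iX_i)^2}{\|X_i\|_2^2}-o(1).\tag{C3}$$

Choosing $X_i=\mathcal L^2z_i$ and using (B1) completes the proof of Theorem 1. ∎

## Appendix D: Proof of Theorem 2

We use three classical facts.

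- **Carleman [17].** A finite measure on the line whose moments satisfy $\sum_nm_{2n}^{-1/2n}=\infty$ is determined by its moments.
- **M. Riesz [17].** Polynomials are dense in $L^2$ of such a measure.
- **Wiener [18].** The long-time mean of $|\hat\nu(t)|^2$ equals $\sum_\omega\nu(\{\omega\})^2$.

Below, estimates are understood as upper limits as $N\to\infty$.

### 1. Polynomial approximation

Let $\mu_*^N$ be the even probability measure whose Fourier transform is $C_*$, for $*=G,L$. Its atom at zero is $f_*$. It suffices to work along a subsequence on which $f_*\to F_*$ and $\mu_*^N-f_*\delta_0\to\nu_*$ weakly and with all moments. Such subsequences exist by (B1).

Put $\mu_*=F_*\delta_0+\nu_*$. Wiener's theorem gives $\sum_\omega\nu_*(\{\omega\})^2\le\eta$. By (B1), the measure $\mu_G+\mu_L$ satisfies Carleman's condition.

Fix $0<\epsilon\le1$ and set $\xi=\epsilon+\eta^{1/4}\le3$. Choose a real even polynomial $P$ within $\epsilon$ of $1_{\{0\}}$ in $L^2(\mu_G+\mu_L)$, and define

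$$u_i=P(\mathcal L)z_i,\qquad u=P(\mathcal L)a,\qquad b=a-u .$$

The limit of $\|u-\bar a\|_2^2$ is $F_G|P(0)-1|^2+\int P^2d\nu_G$, and the analogous formula holds for the local operators. Since $\nu_*(\{0\})\le\sqrt\eta$,

$$\|u-\bar a\|_2\le\xi,\qquad\mathrm{avg}_i\|u_i-\bar z_i\|_2^2\le\xi^2.\tag{D1}$$

### 2. The commutator terms

For $B\in\{a,z_k\}$ and $(Y,U)=(\bar a,u)$ or $(\bar z_i,u_i)$, cyclicity and Hölder's inequality give

$$\|[B,Y]\|_2^2\le\|[B,Y]\|_2\|[B,U]\|_2+4\|B\|_8^2\|Y\|_4\|Y-U\|_2 .$$

Average over any site indices. Lemma 3(b) and (D1) then show that

$$\mathrm{avg}\,\|[B,Y]\|_2^2\le C\xi.\tag{D2}$$

### 3. Gaussian statistics at fixed time

For fixed $t$, the numbers $\tau(F_1(b(t))F_2(b))$ define a probability law on the plane, because the trace of a product of two projectors is nonnegative. We claim that this law converges, with all moments, to the centered Gaussian with variances $g(0)$ and covariance

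$$g(t)=\int e^{-i\omega t}(1-P)^2\,d\mu_G .$$

To see this, approximate $e^{-i\omega t}(1-P)$ in $L^2(\mu_G)$ by a polynomial $Q$ with $Q(-\omega)=Q(\omega)^*$. Then $Q(\mathcal L)a$ is Hermitian and close to $b(t)$ in $\|\cdot\|_2$. By Lemma 3(a) and unitary invariance, both operators have bounded $\|\cdot\|_q$ norms, uniformly as the approximation improves. Hölder interpolation makes them close in every such norm with $q<\infty$. Applying Lemma 3(a) to $Q(\mathcal L)a$ and $b$ proves the claim.

The measure $(1-P)^2\mu_G$ differs from the restriction of $\nu_G$ to $\omega\ne0$ by at most $3\epsilon$ in total variation. The long-time mean of $g^2$ is therefore at most $(\sqrt\eta+3\epsilon)^2\le9\xi^2$. By (D1), $|g(0)-(1-F_G)|\le C\xi$.

For every operator $X$ and every $T$,

$$\|\bar X\|_2\le\Big\|\frac1T\int_0^TX(t)\,dt\Big\|_2.\tag{D3}$$

The limiting autocovariance of $b^2$ is $2g(t)^2$. That of $e^{-i\theta b}$ is $e^{-\theta^2g(0)}(e^{\theta^2g(t)}-1)$, whose modulus is at most $\theta^2|g(t)|$. Taking $N\to\infty$ and then $T\to\infty$ in (D3) gives

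$$\|\overline{b^2}-g(0)\|_2\le C\xi,\qquad\|\overline{e^{-i\theta b}}-e^{-\theta^2g(0)/2}\|_2\le C|\theta|\xi^{1/2}.\tag{D4}$$

### 4. The OTOCs

We have $V_a=\overline{a'^2}$ and $a'-b=u-\bar a$. By (D1) and interpolation,

$$\|a'-b\|_4\le\|a'-b\|_2^{1/3}\|a'-b\|_8^{2/3}\le C\xi^{1/3}.$$

Together with (D4), this gives

$$\|V_a-(1-f_G)\|_2\le C\xi^{1/3}.\tag{D5}$$

The operator $V=\mathrm{avg}_iV_{z_i}=1-\mathrm{avg}_i\bar z_i^2$ lies between $0$ and $1$. By (D1) and Lemma 3(b), it is within $C\xi$ of a constant in $\|\cdot\|_1$. Hence $\tau(V^2)=(1-f_L)^2+O(\xi)$.

Insert these estimates, (D2), and $\tau(V_{z_i})=1-f_i$ into (C1). All the OTOC statements follow with error $C\xi^{1/3}$.

### 5. The echoes

Here $R=e^{-i\theta a}$. Duhamel's formula gives

$$\|R-e^{-i\theta\bar a}e^{-i\theta b}\|_2\le\tfrac12\theta^2\|[u,b]\|_2+|\theta|\|u-\bar a\|_2 .$$

The first term vanishes by Lemma 3(b). Since $e^{-i\theta\bar a}$ is conserved, (D1) and (D4) imply

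$$\bar R=e^{-\theta^2g(0)/2}e^{-i\theta\bar a}+\Delta,\qquad\|\Delta\|_2\le C_\theta\xi^{1/2},\qquad\|\Delta\|_\infty\le2 .$$

Thus $V_R=1-\bar R^\dagger\bar R$ is within $C_\theta\xi^{1/2}$ of $1-e^{-\theta^2(1-f_G)}$ in $\|\cdot\|_2$. Furthermore,

$$\|[R,\bar A]\|_2\le|\theta|\|[a,\bar A]\|_2,\qquad\|[\bar R,A]\|_2\le|\theta|\|[\bar a,A]\|_2+2\|A\|_4\|\Delta\|_4 .$$

By (D2) and $\|\Delta\|_4^2\le2\|\Delta\|_2$, the site averages of the squares are at most $C_\theta\xi^{1/2}$. Equations (3) and (C1) now give the echo formula. Letting $\epsilon\to0$ completes the proof. ∎

## Appendix E: Proofs of the corollaries

Equation (8) follows from Theorem 2. The criterion follows from Eq. (8), the bound (C2), and Theorem 1.

By (D3), $f_*\le\frac2T\int_0^T|C_*|\,dt$ for every $T$. Decay of the autocorrelations therefore forces $f_G,f_L\to0$ and $\eta=0$. This proves Corollary 1.

If Corollary 2 failed, it would fail along a sequence with $N\to\infty$, $\alpha\to\infty$ and $W\to0$. The couplings beyond nearest neighbors have $\kappa^2\le2J^2\sum_{r\ge2}r^{-2\alpha}\to0$. By Lemma 2, every moment of $\mu_G^N$ and $\mu_L^N$ converges to the corresponding moment for the infinite nearest-neighbor chain in zero field.

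Rotating alternate spins by $\pi$ about $x$ maps that chain to the XX chain. Its known solution [19] gives $\tau(z_j(t)z_0)=(-1)^j\mathcal J_j(Jt)^2$, where $\mathcal J_j$ is a Bessel function. The associated spectral measures are compactly supported, so convergence of moments implies

$$C_L(t)\to\mathcal J_0(Jt)^2,\qquad C_G(t)\to\sum_j(-1)^j\mathcal J_j(Jt)^2=\mathcal J_0(2Jt).$$

Both limits decay. Corollary 1 then gives $\langle K_*\rangle/N\to1$, a contradiction. ∎

## Appendix F: Proof of Theorem 3

Set $J=1$. Write $\mathcal L=h\mathcal Z+\mathcal V+\mathcal W$, where $\mathcal Z$, $\mathcal V$ and $\mathcal W$ are the commutators with $I^z$, $H_{DQ}$ and $\sum_iw_iI_i^z$. Constants depend only on $\Lambda$.

### 1. The global OTOC

Let $\gamma=2/(h\sqrt N)$ and

$$b=a-\gamma H=-\gamma\Big(H_{DQ}+\sum_iw_iI_i^z\Big),\qquad\|b\|_2^2\le C/h^2 .$$

Since $H$ is conserved,

$$[a,a(t)]=[b,b(t)]+\gamma[b,H]+\gamma[H,b(t)].$$

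The last two terms each have norm $\gamma\|\mathcal La\|_2=O(N^{-1/2})$. Lemma 3(a) gives, uniformly in $t$,

$$K_G/N\le2\|b\|_4^4+o(1)=6\|b\|_2^4+o(1)\le C/h^4+o(1).$$

### 2. The local OTOC

We have $\|\mathcal La\|_2\ge1$ and, by Lemma 2, $\|\mathcal L^2a\|_2\le Ch$. The first inequality in (C2) gives $1-f_G\ge c/h^2$. It remains to choose trial operators for (C3), which we do by a Schrieffer–Wolff construction [20].

Split $H_{DQ}=H_++H_-$, where $H_+=\frac12\sum_{i<j}D_{ij}\sigma_i^+\sigma_j^+$ and $H_-=H_+^\dagger$. Apart from terms diagonal in the $z$ basis, the Hermitian operator $G=[H_+,H_-]$ equals

$$\tfrac14\sum_{i,j,l\ \rm distinct}D_{ij}D_{jl}\,\sigma_i^+z_j\sigma_l^- .$$

For a fixed site $i$, the operator $Y_0=[G,z_i]$ is anti-Hermitian, has coherence order zero, and satisfies

$$\|Y_0\|_2^2=\tfrac18\sum_{j\ne i}\sum_{l\ne i,j}D_{ij}^2D_{jl}^2\in[\tfrac14,C].$$

Let $\mathcal Z^{-1}$ invert $\mathcal Z$ on nonzero coherence orders and vanish on order zero. It has norm at most one and does not increase string length. Define

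$$Y_1=-\mathcal Z^{-1}\mathcal VY_0,\qquad Y_2=-\mathcal Z^{-1}\mathcal VY_1,\qquad Y=hY_0+Y_1+Y_2/h,\qquad X_i=\mathcal LY .$$

Then $(X_i)$ is a Hermitian local family with $\bar X_i=0$.

Explicitly, $Y_1=\frac12[H_--H_+,Y_0]$. By the Jacobi identity, the order-zero part of $\mathcal VY_1$ is $\frac12[G,Y_0]$. The terms growing with $h$ in $(h\mathcal Z+\mathcal V)Y$ cancel, leaving

$$X_i=\tfrac12[G,Y_0]+h^{-1}\mathcal VY_2+\mathcal WY.$$

Lemma 2 gives $\|X_i\|_2\le C(1+hW)$.

The second term is orthogonal to $z_i$, because it has coherence orders $\pm2$ and $\pm6$. The third is orthogonal to $z_i$, because $\mathcal Wz_i=0$. Therefore

$$\tau(z_iX_i)=\tfrac12\|Y_0\|_2^2\ge\tfrac18 .$$

Equation (C3) now gives $\liminf\langle K_L\rangle/N\ge c\,h^{-2}(1+hW)^{-2}$. This proves Eq. (10), and Eq. (11) follows by division. ∎

## References

[1] J. Baum, M. Munowitz, A. N. Garroway, and A. Pines, J. Chem. Phys. **83**, 2015 (1985).

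[2] A. K. Khitrin, Chem. Phys. Lett. **274**, 217 (1997).

[3] C. M. Sánchez et al., Phys. Rev. Lett. **124**, 030601 (2020).

[4] T. Zhou and B. Swingle, Nat. Commun. **14**, 3411 (2023).

[5] F. S. Lozano-Negro, C. M. Sánchez, A. K. Chattah, G. A. Álvarez, and H. M. Pastawski, arXiv:2407.03273.

[6] S. Grozdanov and T. Prosen, arXiv:2610.15880.

[7] Y. Huang, F. G. S. L. Brandão, and Y.-L. Zhang, Phys. Rev. Lett. **123**, 010601 (2019).

[8] T. L. M. Lezama, Y. Bar Lev, and L. F. Santos, arXiv:2307.08440.

[9] V. Balachandran, G. Benenti, G. Casati, and D. Poletti, Phys. Rev. B **104**, 104306 (2021).

[10] A. Milekhin and A. Wallberg, arXiv:2610.04197.

[11] W. Lee, S. Pilatowsky-Cameo, and S. Choi, arXiv:2609.26885.

[12] E. B. Fel'dman and S. Lacelle, J. Chem. Phys. **107**, 7067 (1997).

[13] P. Mazur, Physica **43**, 533 (1969).

[14] J. P. Keating, N. Linden, and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015); Y. Huang and A. W. Harrow, arXiv:1907.13392.

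[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Sec. II.6.

[16] D. Goderis, A. Verbeure, and P. Vets, Probab. Theory Relat. Fields **82**, 527 (1989).

[17] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965).

[18] Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed. (Cambridge University Press, 2004).

[19] Th. Niemeijer, Physica **36**, 377 (1967).

[20] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).
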